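# Fragile topology and the exact decay rate of Wannier functions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Tao and Yang proved that in dimension d ≤ 3, exponentially localized Wannier bases compatible with PT symmetry can be obstructed only in rank two. We treat all dimensions d and all ranks r. Fragile topology exists exactly when 2 ≤ r ≤ d and (d,r) is not (3,3), (4,3), (7,7) or (8,7). For every obstructed Bloch bundle, with or without the symmetry, the optimal Wannier decay is exactly $|x|^{-(d+m)/2}$, where m is the dimension of the first skeleton of the Brillouin torus on which the obstruction appears. This rate is attained without logarithmic loss.

## 1. Introduction

### 1.1 Setting

After a linear change of variables the lattice is $\mathbb Z^d$. Put $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, $Y=(-\frac12,\frac12)^d$, $\mathcal H=L^2(Y)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We use the periodic Bloch transform
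$$\tilde\psi(k)=\sum_{n\in\mathbb Z^d}e^{-in\cdot k}\,\psi(\cdot+n)|_Y .$$

Let $P(k)$, $k\in\mathbb T^d$, be a real analytic family of orthogonal projections of rank $r$ on $\mathcal H$. This is the setting of [BTY1], conjugated by multiplication with $e^{ik\cdot y}$. A *Wannier basis* is an orthonormal basis of $\{\psi:P\tilde\psi=\tilde\psi\}$ of the form
$$\mathcal W=\{\psi_a(\cdot-n):1\le a\le r,\ n\in\mathbb Z^d\}.$$

The symmetry $I\psi(x)=\overline{\psi(-x)}$ acts on each fibre by $Jf(y)=\overline{f(-y)}$. We consider two cases.

* **Case (R).** Here $JP(k)=P(k)J$, and $E$ is the real bundle with fibres $E_k=\{f\in\operatorname{ran}P(k):Jf=f\}$. A Wannier basis is *admissible* if $I\mathcal W=\mathcal W$. The *models* are the rank $r$ bundles that are *split*, that is, sums of real line bundles.
* **Case (C).** No symmetry is imposed, and $E$ is the complex bundle $\operatorname{ran}P$. Every Wannier basis is admissible. The only model is the trivial bundle.

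A real bundle $E$ is *stably split* if $E\oplus F$ is split for some split $F$. It is *fragile* if it is stably split but not split. This is the notion of Po, Watanabe and Vishwanath [PWV].

### 1.2 Previous results

In case (R), building on [PWV] and [APY], Becker, Tao and Yang [BTY1] showed that an exponentially localized admissible basis exists if and only if $E$ is split. Their main theorems concern $d\le3$:

* Every $E$ of rank $r\ne2$ is split.
* An orientable $E$ of rank two is split if and only if its Euler class vanishes. This is also equivalent to the existence of an admissible basis with finite second moments.

In case (C) with $d\le 3$ and $c_1(E)\neq0$, Monaco, Panati, Pisante and Teufel [MPPT] proved that the moments $\int|x|^s|\psi_a|^2$ can all be made finite exactly when $s<2$. The optimal pointwise rate is $|x|^{-2}$ for $d=2$ [LDLK, BTY2]. For $d=3$, the rate $|x|^{-7/3}$ of [BTY2] was recently improved to the optimal $|x|^{-5/2}$ in [BTY3], using helical vortex lines. Question 2 of [BTY2] asks for the optimal exponent for a general bundle over a general manifold.

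For $d\geq4$, criteria for exponential localization without the symmetry $I$ appear in [DL, MR]. I know of no earlier sharp decay rate for obstructed bundles in these dimensions.

### 1.3 New results

Let $X^j\subset\mathbb T^d$ be the set of points with at most $j$ nonzero coordinates. It is the $j$-skeleton of the standard cell structure. Define
$$m(E)=\min\{j:\ E|_{X^j}\not\cong F|_{X^j}\text{ for every model }F\},$$
with $m(E)=\infty$ if $E$ is isomorphic to a model. Since $X^1$ is a wedge of circles, $m(E)\ge2$.

**Theorem 1 (exact decay).** *Let $d,r\ge1$ and $m=m(E)$, in either case (R) or (C).*

*(a) If $m=\infty$, there is an exponentially localized admissible Wannier basis.*

*(b) If $m<\infty$, there is $c_0>0$, depending only on $P$, such that every admissible Wannier basis satisfies*
$$\mathcal T_\psi(R):=\sum_{a=1}^r\int_{|x|>R}|\psi_a|^2\,dx\ \ge\ c_0R^{-m}\qquad\text{for all }R\ge1 .$$

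*(c) If $m<\infty$, there is an admissible Wannier basis with*
$$\|\psi_a\|_{L^2(n+Y)}\le C\langle n\rangle^{-(d+m)/2}\qquad(1\le a\le r,\ n\in\mathbb Z^d).$$
*If $P$ is also smooth as a map into $\mathcal L(\mathcal H,L^\infty(Y))$, then $|\psi_a(x)|\le C\langle x\rangle^{-(d+m)/2}$ almost everywhere.*

Part (a) is known and is included for completeness. The extra hypothesis in (c) follows from the standing assumption of [BTY3].

Parts (b) and (c) match. The optimal tail is of exact order $R^{-m}$, and decay $o(|x|^{-(d+m)/2})$ of all generators is impossible. The moments of order $s>0$ can all be made finite if and only if $s<m$.

In case (C), $m=2$ exactly when $c_1(E)\ne0$. So the exponents $2$ and $5/2$ above are the cases $(d,m)=(2,2)$ and $(3,2)$. Theorem 1 answers Question 2 of [BTY2] for all bundles over tori, in linear coordinates.

The next two theorems concern case (R). We write $\kappa_S(E)\in\widetilde{KO}(\mathbb S^{|S|})$, for $\emptyset\neq S\subset\{1,\dots,d\}$, for the components of $[E]$ in the standard decomposition of $KO(\mathbb T^d)$, recalled in (6) below.

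**Theorem 2 (fragile topology).** *Let $E$ be a real bundle of rank $r$ over $\mathbb T^d$.*

*(a) $E$ is stably split if and only if $\kappa_S(E)=0$ for all $|S|\ge4$. For $d\le8$ this means that the Pontryagin classes $p_1(E)$ and $p_2(E)$ vanish.*

*(b) Fragile bundles of rank $r$ over $\mathbb T^d$ exist if and only if*
$$2\le r\le d\quad\text{and}\quad(d,r)\notin\{(3,3),(4,3),(7,7),(8,7)\}.$$
*In particular, a fragile bundle becomes split after adding any $d+1-r$ line bundles.*

*(c) For $r=2$ and every $d$, $E$ fails to be split if and only if it is orientable with nonzero Euler class.*

*(d) For $d\le4$ and every $r$, $E$ is split if and only if $p_1(E)=0$ and, when $E$ is orientable, its Euler class vanishes.*

Every real bundle over $\mathbb T^d$ arises from some $P$ (Section 2), so (b) is also a statement about Bloch bundles.

Put $V=H^1(\mathbb T^d;\mathbb F_2)$, so that $H^*(\mathbb T^d;\mathbb F_2)=\Lambda^*V$. The *rank* of $\omega\in\Lambda^2V$ is the least dimension of a subspace $U$ with $\omega\in\Lambda^2U$. It is an even number $2l$, and $\omega=\sum_{i\le l}x_iy_i$ with $x_1,y_1,\dots,x_l,y_l$ independent. For $w\in V$ set
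$$\mu_r(w,\omega)=\begin{cases}\text{the rank of }\omega,&r\text{ odd},\\ \text{the rank of the image of }\omega\text{ in }\Lambda^2(V/\mathbb F_2w),&r\text{ even}.\end{cases}$$

**Theorem 3 (the exponent).** *Let $w_1,w_2$ be the Stiefel–Whitney classes of $E$.*

*(a) If $r=2$, then $m(E)\in\{2,\infty\}$.*

*(b) If $r\ge3$, then $m(E)=2$ when $\mu_r(w_1,w_2)\ge r$, and $m(E)\ge4$ otherwise.*

*(c) If $r>d$, then $m(E)=\min\{|S|:|S|\ge4,\ \kappa_S(E)\ne0\}$, where $\min\emptyset=\infty$.*

*(d) The finite values of $m$ in dimension $d$ are exactly the integers $2\le m\le d$ with $m\ne3$. Each is attained by a fragile bundle.*

*(e) The implication "an admissible basis with finite second moments exists $\Rightarrow$ an exponentially localized one exists" holds for all bundles of rank $r$ over $\mathbb T^d$ if and only if $d\le3$ or $r\le2$.*

For example, in $d=4$ the optimal decay is exponential, $|x|^{-4}$ or $|x|^{-3}$, and characteristic classes decide which. In the range $d\geq5$, $3\le r\le d$, the value of $m(E)$ can depend on unstable homotopy groups of $SO(r)$. Theorem 1 applies there too, but we give no closed formula for $m(E)$.

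**Sources of the methods.** The use of generic skeleta and dual skeleta comes from the theory of Sobolev maps; see Hang and Lin [HL]. Pulling back unstable bundles from spheres was used for complex Bloch bundles in [DL]. The special role of ranks 3 and 7 in cancellation problems is classical [JT]. Sums of line bundles over tori were studied in [AS], and no novelty is claimed for the elementary Lemmas 9 and 10.

The main new device is in Section 4. It is a family of gauge transformations, indexed by signs, whose average is zero. The signs are then chosen by Spencer's discrepancy method [Sp], in the form given by Lovett and Meka [LM].

## 2. Wannier bases as bundle maps

We write $\hat f(n)=(2\pi)^{-d}\int_{\mathbb T^d}e^{in\cdot k}f(k)\,dk$. Given $\psi_1,\dots,\psi_r$, let $\Phi(k):\mathbb C^r\to\mathcal H$ have columns $\tilde\psi_a(k)$. The columns of $\hat\Phi(n)$ are then $\psi_a(\cdot+n)|_Y$. The $\psi_a$ generate a Wannier basis if and only if $\Phi(k)$ is an isometry onto $\operatorname{ran}P(k)$ for almost every $k$.

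We realize the models inside $\mathbb T^d\times\mathbb C^r$. In case (C), put $F_k=\mathbb C^r$ and $D(k)=1$. In case (R), choose $c_1,\dots,c_r\in\{0,1\}^d$ and put
$$D(k)=\operatorname{diag}(e^{ic_a\cdot k/2}),\qquad F_k=D(k)\mathbb R^r .$$
The matrix $D$ is defined only locally on $\mathbb T^d$, but $F$ is defined globally. Its $a$-th summand has first Stiefel–Whitney class $c_a \bmod 2$. Hence this finite list contains every model up to isomorphism.

An *$F$-frame* is a measurable family of complex linear isometries $\Phi(k):\mathbb C^r\to\mathcal H$ with $\Phi(k)F_k=E_k$ almost everywhere. In case (R), real linear maps $F_k\to E_k$ are always extended complex linearly, and isometries extend to isometries onto $\operatorname{ran}P(k)$. The condition $\Phi F=E$ reads $J\tilde\psi_a=e^{ic_a\cdot k}\tilde\psi_a$, that is,
$$I\psi_a=\psi_a(\cdot+c_a).\tag{1}$$
So every $F$-frame gives an admissible basis. The converse is the following quantitative form of an argument in [BTY1, Section 3.3].

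**Lemma 4.** *Suppose that an admissible basis has $\mathcal T_\psi(R)<\frac12$. Then for some model $F$ there is an $F$-frame whose Wannier functions $\psi'_a$ satisfy $\mathcal T_{\psi'}(3R)\le\mathcal T_\psi(R)$.*

*Proof.* Only case (R) needs proof. Since $I\mathcal W=\mathcal W$, we have $I\psi_a=\psi_{a'}(\cdot+b_a)$ for an involution $a\mapsto a'$ and vectors $b_a\in\mathbb Z^d$. If $|b_a|>2R$, then
$$\int_{|x|\le R}|\psi_a|^2\le\int_{|x|>R}|\psi_{a'}|^2,$$
which gives $1\le2\mathcal T_\psi(R)$. Hence all $|b_a|\le2R$.

If $a'=a$, put $\psi_a'=\psi_a(\cdot+n)$, where $n=\lfloor b_a/2\rfloor$ coordinatewise. Then $|n|\le2R$, and (1) holds with $c_a=b_a-2n$.

If $a'\neq a$, replace the pair $\psi_a,\psi_{a'}$ by $(\psi_a+I\psi_a)/\sqrt2$ and $i(\psi_a-I\psi_a)/\sqrt2$. These satisfy (1) with centre vector $0$. Their squared moduli add up to $|\psi_a|^2+|\psi_{a'}(\cdot+b_a)|^2$.

Both operations preserve the property of generating a Wannier basis, and they move mass by at most $2R$. ∎

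Let $\Pi(k)=P(k)$ in case (C), and $\Pi(k)=\frac12P(k)(1+J)$ in case (R). This is a projection of norm one onto $E_k$, real linear in case (R), and it is analytic in $k$.

**Proof of Theorem 1(a).** Approximate a continuous isomorphism $F\to E$ uniformly by a trigonometric polynomial $\Phi'$ with values in $\mathcal L(\mathbb C^r,\mathcal H)$. Then $A=\Pi\Phi'|_F$ is a real analytic isomorphism $F\to E$. So $A(A^*A)^{-1/2}$ is a real analytic $F$-frame, and its Fourier coefficients decay exponentially. ∎

**Realization.** Any real bundle over $\mathbb T^d$ is the range of a continuous family of orthogonal projections on some $\mathbb R^N$. Approximate this family by a real symmetric trigonometric polynomial and take the spectral projection for $(\frac12,\infty)$. Then identify $\mathbb R^N$ with the span of $N$ orthonormal, real, even functions in $C_c^\infty(Y)$. This realizes the bundle by a family $P$ satisfying all our hypotheses.

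## 3. The lower bound

**Proposition 5.** *Let $m=m(E)<\infty$. There is $c>0$ such that for every model $F$, every $F$-frame $\Phi$ and every $N\ge1$,*
$$\sum_{|n|>N}\|\hat\Phi(n)\|_{HS}^2\ge cN^{-m}.$$

*Proof.* Fix $\phi\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ on the unit ball, and define $\Phi_N$ by $\hat\Phi_N(n)=\phi(n/N)\hat\Phi(n)$. By Poisson summation, $\Phi_N$ is the convolution of $\Phi$ with a kernel of $L^1$ norm $O(1)$ whose gradient has $L^1$ norm $O(N)$. Since $\|\Phi(k)\|=1$, we get $\|\Phi_N\|_\infty\le C$ and $\|\nabla\Phi_N\|_\infty\le CN$. Therefore
$$\sigma(k)=\min\{\|\Pi(k)\Phi_N(k)v\|:\ v\in F_k,\ |v|=1\}$$
is $C_1N$-Lipschitz, with $C_1\ge1$ depending only on $P$. Since $\Pi\Phi v=\Phi v$ for $v\in F_k$, we also have
$$\sigma(k)\ge1-\|\Phi(k)-\Phi_N(k)\|\quad\text{almost everywhere.}\tag{2}$$

The set $Z=\{\sigma=0\}$ meets every translate $b+X^m$. Otherwise $\Pi\Phi_N$ would be a continuous isomorphism $F\to E$ over $b+X^m$. Translation is homotopic to the identity, so $F$ and $E$ would be isomorphic over $X^m$, contrary to the definition of $m$. Thus $Z-X^m=\mathbb T^d$.

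Let $\eta=1/(2C_1N)$, and let $z_1,\dots,z_M$ be a maximal $\eta$-separated subset of $Z$. The $\eta$-neighbourhoods of the sets $z_i-X^m$ cover $\mathbb T^d$, and each has volume at most $C\eta^{d-m}$. Hence $M\ge c\eta^{m-d}$.

The balls $B(z_i,\eta/2)$ are disjoint, and $\sigma\le\frac12$ on them. By (2),
$$\int_{\mathbb T^d}\|\Phi-\Phi_N\|^2\,dk\ge cM\eta^d\ge c'N^{-m}.$$
Parseval's identity finishes the proof. ∎

**Proof of Theorem 1(b).** Taking $c_0\le\frac12$, we may assume $\mathcal T_\psi(R)<\frac12$. Apply Proposition 5 with $N=3R+\sqrt d$ to the frame given by Lemma 4. This gives
$$\mathcal T_\psi(R)\ge\mathcal T_{\psi'}(3R)\ge c(3R+\sqrt d)^{-m}.\qquad∎$$

## 4. The upper bound

In this section $2\le m=m(E)\le d$. In case (R) this forces $r\ge2$. Fix a model $F$ that is isomorphic to $E$ over $X^{m-1}$.

### 4.1 A frame with a singular set of codimension m

Represent points of $\mathbb T^d$ by $k\in[-\pi,\pi]^d$. Let $\delta(k)$ be the $m$-th smallest of $|k_1|,\dots,|k_d|$. This is the $\ell^\infty$ distance from $k$ to $X^{d-m}$. Put $\Omega=\{\delta>0\}$, a set of full measure.

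Call a smooth function $f$ on $\Omega$ a *symbol* if
$$\|\partial^\alpha f\|\le C_\alpha\delta^{-|\alpha|}\quad\text{for all }\alpha.$$
Products of symbols are symbols.

**Lemma 6.** *There is an $F$-frame $\Phi_0$ that is a symbol.*

*Proof.* By homotopy invariance, $F\cong E$ over $X'=(\pi,\dots,\pi)+X^{m-1}$. Extend such an isomorphism to a continuous bundle map, smooth it, and take its polar part. This gives a smooth isometry $\Theta:F\to E$ over a neighbourhood of $X'$.

Define $\rho>0$ on $\Omega$ by
$$\rho^{-2}=m\sum_{|S|=m}\Big(\sum_{i\in S}\sin^2(k_i/2)\Big)^{-1}.$$
Each inner sum is comparable to $\max_{i\in S}k_i^2$, and the minimum of these maxima is $\delta^2$. It follows that $c\delta\le\rho\le\delta/2$ and $|\partial^\alpha\rho|\le C_\alpha\delta^{1-|\alpha|}$.

Choose a smooth odd function $h:\mathbb R\to[-\pi,\pi]$ with $h=\pi$ on $[1,\infty)$, and put
$$v_i(k)=h\big(k_i/\rho(k)\big)-k_i .$$
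Near $k_i=\pm\pi$ this equals $\pm\pi-k_i$, so $v_i$ is a smooth function on $\Omega\subset\mathbb T^d$. It is a symbol, because $k_i/\rho$ satisfies the symbol estimates where $|k_i|\le\rho$, and $h(k_i/\rho)$ is locally constant elsewhere.

At least $d-m+1$ indices satisfy $|k_i|\ge\delta(k)$, and for these $k_i+v_i=\pm\pi$. Hence $k+v(k)\in X'$.

Choose metric connections on $E$ and $F$. Let $T^E(k,v)$ and $T^F(k,v)$ be parallel transport along $t\mapsto k+tv$, $0\le t\le1$. Then
$$\Xi(k,v)=T^E(k,v)^{-1}\,\Theta(k+v)\,T^F(k,v)$$
is an isometry $F_k\to E_k$. It is smooth near the compact set $\{(k,v):|v|_\infty\le2\pi,\ k+v\in X'\}$. By the chain rule, $\Phi_0(k)=\Xi(k,v(k))$ is a symbol. ∎

### 4.2 Cubes

For $j\ge4$ let $\ell_j=2\pi2^{-j}$. Let $\mathcal Q_j$ be the family of cubes
$$Q=z_Q+[-\ell_j,\ell_j]^d,\qquad z_Q\in\ell_j\mathbb Z^d/2\pi\mathbb Z^d,\qquad4\ell_j\le\delta(z_Q)\le11\ell_j .$$
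Write $\ell_Q=\ell_j$ and $\mathcal Q=\bigcup_j\mathcal Q_j$. The *core* of $Q$ is the concentric cube of half the size. We use three properties.

1. **The cores cover $\Omega$.** Given $k\in\Omega$, choose $j$ with $5\ell_j\le\delta(k)<10\ell_j$ and take the nearest grid point. Here $j\ge4$ because $\delta\le\pi$.

2. **Finitely many colours suffice.** On $Q$ we have $3\ell_Q\le\delta\le12\ell_Q$. So $\mathcal Q$ is locally finite in $\Omega$, and each cube meets a bounded number of others. A greedy colouring partitions $\mathcal Q$ into classes $\mathcal C_1,\dots,\mathcal C_K$, each consisting of pairwise disjoint cubes.

3. **Each generation consists of boundedly many flat sheets.** For $Q\in\mathcal Q_j$, at least $m$ coordinates of $z_Q$ lie in $\{-11,\dots,11\}\ell_j$. So $\mathcal Q_j$ can be partitioned into at most $\binom dm23^m$ *sheets*, such that the centres in one sheet agree on a fixed set of $m$ coordinates. A sheet has at most $2^{j(d-m)}$ cubes.

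### 4.3 Choosing signs

We use the partial colouring theorem of Lovett and Meka [LM, Theorem 4]. The form below follows from theirs by compactness, letting their approximation parameter tend to zero.

> Let $v_1,\dots,v_q\in\mathbb R^u$ and $x_0\in[-1,1]^u$. Let $\lambda_i\ge0$ satisfy $\sum_ie^{-\lambda_i^2/16}\le u/16$. Then there is $x\in[-1,1]^u$, with at least $u/2$ coordinates equal to $\pm1$, such that $|(x-x_0)\cdot v_i|\le\lambda_i\|v_i\|_2$ for all $i$.

**Lemma 7.** *Let $1\le u_0\le M$. For $\nu=1,2,\dots$ let $\mathcal V_\nu\subset[-1,1]^{u_0}$ have at most $M$ elements. Then there is $\varepsilon\in\{\pm1\}^{u_0}$ with*
$$|\varepsilon\cdot v|\le C\sqrt{\nu M}\qquad\text{for all }\nu\text{ and all }v\in\mathcal V_\nu,$$
*where $C$ is an absolute constant.*

*Proof.* There are finitely many sign vectors, so it suffices to treat finitely many $\nu$.

Start from $x=0$. At step $t=0,1,\dots$, suppose that $u$ coordinates of $x$ are not yet $\pm1$, where $1\le u\le2^{-t}M$. Apply the quoted theorem to these coordinates, with threshold
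$$\lambda_\nu=4\sqrt{\log(2^{\nu+4}M/u)}$$
for the vectors of $\mathcal V_\nu$. Its hypothesis holds because $\sum_\nu Me^{-\lambda_\nu^2/16}\le u/16$.

At most $u/2$ coordinates remain afterwards. For $v\in\mathcal V_\nu$, the quantity $x\cdot v$ changes by at most
$$4\sqrt{u\log(2^{\nu+4}M/u)}\le4\sqrt{2^{-t}M(\nu+4+t)},$$
since the left side increases with $u$ on $(0,M]$. The sum over $t$ is $O(\sqrt{\nu M})$. ∎

**Lemma 8.** *Let $\mathcal C\subset\mathcal Q$. For $Q\in\mathcal C$ let $f_Q$ be a smooth function supported in $Q$, with values in matrices of a fixed size. Suppose that $\|\partial^\alpha f_Q\|\le C_\alpha\ell_Q^{-|\alpha|}$ uniformly in $Q$. Then there are signs $\varepsilon_Q$ such that $f=\sum_Q\varepsilon_Qf_Q$ satisfies*
$$\|\hat f(n)\|\le C\langle n\rangle^{-(d+m)/2}.$$

*Proof.* The cubes have bounded overlap, so the series converges in $L^1$ for any signs. We choose the signs separately on each sheet. Fix a sheet of $\mathcal Q_j$, and put $\ell=\ell_j$ and $M=2^{j(d-m)}$. Sums over $Q$ now run over the cubes of $\mathcal C$ in this sheet.

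Fix $\zeta\in C_c^\infty((-2,2)^d)$ equal to $1$ on $[-1,1]^d$. Expanding in a Fourier series on $[-\pi,\pi]^d$ gives
$$f_Q(z_Q+\ell y)=\zeta(y)\sum_{p\in\mathbb Z^d}\beta_{Q,p}e^{-ip\cdot y},\qquad\|\beta_{Q,p}\|\le C_2\langle p\rangle^{-2d-1}.$$
With the Schwartz function $\check\zeta(\xi)=\int\zeta(y)e^{i\xi\cdot y}dy$, we obtain
$$\sum_Q\varepsilon_Q\hat f_Q(n)=2^{-jd}\sum_p\check\zeta(\ell n-p)\sum_Q\varepsilon_Qe^{in\cdot z_Q}\beta_{Q,p}.\tag{3}$$

Let primes denote the $d-m$ coordinates that are not fixed on the sheet. Up to a unimodular factor independent of $Q$, the vector $(e^{in\cdot z_Q})_Q$ equals $(e^{in'\cdot z_Q'})_Q$. The latter depends only on $n' \bmod 2^j$, so it takes at most $M$ values.

Enumerate the triples (index $p$, matrix entry, real or imaginary part) by $\nu=1,2,\dots$ in order of increasing $|p|$. Then $\nu\le C\langle p\rangle^d$. Let $\mathcal V_\nu$ consist of the corresponding real components of the vectors
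$$\big(C_2^{-1}\langle p\rangle^{2d+1}e^{in'\cdot z'_Q}\beta_{Q,p}\big)_Q$$
as $n'$ varies. Lemma 7 gives signs such that, for all $n$ and $p$,
$$\Big\|\sum_Q\varepsilon_Qe^{in\cdot z_Q}\beta_{Q,p}\Big\|\le C\sqrt M\,\langle p\rangle^{-d-1}.$$

Insert this in (3), and use $\sum_p\langle\xi-p\rangle^{-d-1}\langle p\rangle^{-d-1}\le C\langle\xi\rangle^{-d-1}$. The sheet contributes at most
$$C\,2^{-j(d+m)/2}\langle2^{-j}n\rangle^{-d-1}$$
to $\|\hat f(n)\|$. There are boundedly many sheets for each $j$. Since $0<(d+m)/2<d+1$, the sum over $j$ is $O(\langle n\rangle^{-(d+m)/2})$. ∎

### 4.4 Proof of Theorem 1(c)

**Step 1: gauge transformations with average zero.** We choose smooth paths $\gamma_1,\gamma_2$ on $[0,1]$, with values in $SO(r)$ in case (R) and in $U(r)$ in case (C), such that
$$\gamma_1(0)=\gamma_2(0)=1,\qquad(1+\gamma_1(1))(1+\gamma_2(1))=0.\tag{4}$$
In case (C), and in case (R) with $r$ even, both paths can end at $-1$. In case (R) with $r\ge3$ odd, take the endpoints $\operatorname{diag}(-1,\dots,-1,1)$ and $\operatorname{diag}(1,-1,\dots,-1)$.

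Fix $\chi\in C_c^\infty((-1,1)^d;[0,1])$ equal to $1$ on $[-\frac12,\frac12]^d$. On each cube $Q$ fix a smooth branch of $D$. For a colour $b$, a cube $Q\in\mathcal C_b$ and $i\in\{1,2\}$, put $t=2(b-1)+i$ and
$$B_{Q,t}(k)=\tfrac12D(k)\Big[\gamma_i\Big(\chi\Big(\frac{k-z_Q}{\ell_Q}\Big)\Big)-1\Big]D(k)^{-1},$$
extended by zero outside $Q$. Given signs $\varepsilon_{Q,t}$, define for $1\le t\le 2K$
$$A_t=1+\sum_{Q\in\mathcal C_b}B_{Q,t},\qquad G_t=A_t+\sum_{Q\in\mathcal C_b}\varepsilon_{Q,t}B_{Q,t}.$$

Both are symbols, and $A_t$ does not depend on the signs. The cubes of $\mathcal C_b$ are disjoint, so at each point $G_t$ equals either $1$ or $D\gamma_i(\cdot)D^{-1}$. Thus $G_t(k)$ is unitary and preserves $F_k$. Consequently
$$\Phi=\Phi_0G_1G_2\cdots G_{2K}$$
is an $F$-frame for every choice of signs.

On the core of a cube of colour $b$, (4) gives $A_{2b-1}A_{2b}=0$. The cores cover $\Omega$, so $A_1\cdots A_{2K}=0$ on $\Omega$. Telescoping gives
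$$G_1\cdots G_{2K}=\sum_{t=1}^{2K}G_1\cdots G_{t-1}(G_t-A_t)A_{t+1}\cdots A_{2K}.\tag{5}$$

**Step 2: choice of the signs.** Choose a smooth map $W:\mathbb T^d\to\mathcal L(\mathbb C^q,\mathcal H)$ with $WW^*=P$. For its columns one can take local orthonormal frames of $\operatorname{ran}P$ multiplied by cutoffs whose squares sum to one. By (5),
$$W^*\Phi=\sum_{t=1}^{2K}\sum_Q\varepsilon_{Q,t}f_{Q,t},\qquad f_{Q,t}=W^*\Phi_0\,G_1\cdots G_{t-1}\,B_{Q,t}\,A_{t+1}\cdots A_{2K}.$$

For fixed $t$, the functions $f_{Q,t}$ satisfy the hypotheses of Lemma 8, because $\delta$ is comparable to $\ell_Q$ on $Q$. They depend only on signs with second index less than $t$. We can therefore apply Lemma 8 successively for $t=1,\dots,2K$. This gives
$$\|\widehat{W^*\Phi}(n)\|\le C\langle n\rangle^{-(d+m)/2}.$$

Finally, $\Phi=W(W^*\Phi)$ and $\hat W$ decays rapidly. By convolution, $\hat\Phi$ satisfies the same bound, which is the first claim of (c).

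Under the additional hypothesis, $W=PW$ is smooth with values in $\mathcal L(\mathbb C^q,L^\infty(Y))$. The same convolution estimate then holds in $L^\infty(Y)$. ∎

## 5. Real bundles over the torus

### 5.1 Preliminaries

We use the following classical facts.

* **(T1)** Real bundles of rank $r$ over a finite complex of dimension less than $r$ are isomorphic if they have the same class in $KO$ [Hu, Chapter 9].
* **(T2)** For $n\equiv1,\dots,8\pmod 8$, the group $\widetilde{KO}(\mathbb S^n)=\pi_{n-1}(O)$ is $\mathbb Z/2,\mathbb Z/2,0,\mathbb Z,0,0,0,\mathbb Z$. When $4\mid n$, the Chern character of the complexification is injective on it [Hu].
* **(T3)** The tangent bundle $T\mathbb S^n$ is stably trivial, and it is nontrivial for $n\geq 2$, $n\ne3,7$ [BM].
* **(T4)** We have $\pi_2SO(r)=0$, $\pi_6SO(7)=0$, $\pi_4SO(3)=\mathbb Z/2$, $\pi_6SO(3)=\mathbb Z/12$ and $\pi_8SO(7)=(\mathbb Z/2)^2$. For $r=3,7$, the group $\pi_rSO(r)\cong\mathbb Z$ injects into $\pi_r(SO)$ [Mi].

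For $j\geq2$, an isomorphism of rank $r$ bundles over $X^{j-1}$ extends over $X^j$ whenever $\pi_{j-1}SO(r)=0$.

Split bundles carry flat metric connections, and $H^*(\mathbb T^d;\mathbb Z)$ is torsion free. Hence their Pontryagin classes vanish, and so does the Euler class of an orientable one.

Write $L_x$ for the line bundle with $w_1=x\in V$. Since $GL_d(\mathbb Z)\to GL_d(\mathbb F_2)$ is onto, any basis of $V$ becomes the coordinate basis after an automorphism of $\mathbb T^d$.

**Lemma 9.** *There is a split bundle of rank $r$ with $(w_1,w_2)=(w,\omega)$ if and only if $\mu_r(w,\omega)<r$.*

*Proof.* For $\bigoplus_{i=1}^rL_{x_i}$ we have $w=\sum x_i$ and $\omega=\sum_{i<j}x_ix_j$. The $x_i$ span a space of dimension at most $r$, and their images in $V/\mathbb F_2w$ span one of dimension at most $r-1$. Ranks of two-forms are even, so $\mu_r<r$.

For the converse, first let $r$ be odd. Tensoring with $L_b$ adds $b$ to $w_1$, and it adds $(r-1)w_1b+\binom r2b^2=0$ to $w_2$. So it suffices to realize $\omega$. We use induction on $r$, the case $r=1$ being clear. Write $\omega=\omega'+xy$ with $\omega'$ of rank less than $r-2$, allowing $xy=0$. Realize $(0,\omega')$ in rank $r-2$ and add $L_x\oplus L_y$.

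If $r$ is even, write $\omega=\omega'+wb$ with $\omega'$ of rank at most $r-2$. Realize $(w+b,\omega')$ in rank $r-1$ and add $L_b$. ∎

Let $q_S:\mathbb T^d\to\mathbb S^{|S|}$ be the projection onto the coordinates in $S$, followed by the collapse of the codimension one skeleton. The sum of the suspensions of the $q_S$, $1\le|S|\le j$, maps the suspension of $X^j$ to a wedge of spheres. It is a homology isomorphism of simply connected complexes, hence a homotopy equivalence. Therefore
$$KO(X^j)=\mathbb Z\oplus\bigoplus_{1\le|S|\le j}q_S^*\widetilde{KO}(\mathbb S^{|S|}),\tag{6}$$
where each $q_S^*$ is injective. Restriction to a lower skeleton deletes the summands with larger $|S|$. The case $j=d$ defines the components $\kappa_S$.

Let $\mathcal A\subset KO(\mathbb T^d)$ be the subgroup generated by line bundles. A bundle is stably split exactly when its class lies in $\mathcal A$.

**Lemma 10.** *The group $\mathcal A$ is the sum of $\mathbb Z$ and the summands in (6) with $|S|\le2$. In particular, restriction $\mathcal A\to KO(X^2)$ is bijective. An element of either group is determined by its rank, $w_1$ and $w_2$.*

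*Proof.* Let $\lambda_i+1$ be the class of the Möbius bundle in the $i$-th coordinate. The product $\prod_{i\in S}\lambda_i$ lies in the $S$-summand. It vanishes for $|S|\ge3$, because $\widetilde{KO}(\mathbb S^3)=0$. Every line bundle has class $\prod_{i\in S}(1+\lambda_i)$ for some $S$. So $\mathcal A$ is contained in the stated sum.

The rank zero part of that sum has $2^{d+\binom d2}$ elements. By Lemma 9, all $2^{d+\binom d2}$ pairs $(w_1,w_2)$ occur on rank zero elements of $\mathcal A$. All assertions follow by counting. ∎

We also need cohomology with coefficients twisted by a class $0\ne w\in V$. Choose coordinates in which $w$ is the first basis vector. The twisted cellular cochain complex is then the tensor product of $\mathbb Z\xrightarrow{2}\mathbb Z$ with the complex of $\mathbb T^{d-1}$, which has zero differential. Hence
$$H^j(\mathbb T^d;\mathbb Z_w)\cong(\mathbb Z/2)^{\binom{d-1}{j-1}}\qquad(j\ge1).\tag{7}$$

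### 5.2 A source of fragile bundles

**Lemma 11.** *Let $2\le n\le d$, and let $\xi$ be a stably trivial but nontrivial bundle of rank $r$ over $\mathbb S^n$. Then $E=q_{\{1,\dots,n\}}^*\xi$ is fragile, and $m(E)=n$.*

*Proof.* The bundle $E$ is stably trivial, and it is trivial over $X^{n-1}$. It suffices to show that its restriction to the first coordinate $n$-torus is not split. So we may assume $d=n$.

*Every continuous $g:X^{n-1}\to O(r)$ extends to $\mathbb T^n$.* Let $\tau_i:\mathbb T^n\to X^{n-1}$ set the $i$-th coordinate to zero. Define $g_0=g$ and $g_i=g_{i-1}\cdot(g_{i-1}\circ\tau_i)^{-1}$ on $X^{n-1}$. By induction, $g_i=1$ on the faces $\{k_1=0\},\dots,\{k_i=0\}$. So $g_n=1$, and
$$g=(g_{n-1}\circ\tau_n)\cdots(g_0\circ\tau_1).$$
The right side is defined on all of $\mathbb T^n$.

*$E$ is nontrivial.* Otherwise, by the extension property, we could adjust a global orthonormal frame so that on $X^{n-1}$ it equals a fixed frame of the fibre of $\xi$ at the base point. It would then descend to a frame of $\xi$.

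*$E$ is not split.* Suppose $E=\bigoplus_{i=1}^rL_{x_i}$. Since $\sum x_i=w_1(E)=0$, the $x_i$ span a space of dimension $s<r$. After an automorphism of the torus, $E$ is the pullback of its restriction to a coordinate torus $\mathbb T^s$. That restriction is stably trivial, hence trivial by (T1). So $E$ is trivial, a contradiction. ∎

### 5.3 Proof of Theorem 2

**(a)** The first assertion follows from Lemma 10 and $\widetilde{KO}(\mathbb S^3)=0$.

For $d\le8$, the only nonzero summands with $|S|\geq4$ have $|S|=4$ or $8$. The map $\operatorname{ch}(\,\cdot\otimes\mathbb C)$ kills the torsion summands. By (T2), it embeds the summands with $|S|=4,8$ in independent lines of $H^*(\mathbb T^d;\mathbb Q)$. So $E$ is stably split if and only if $\operatorname{ch}(E\otimes\mathbb C)=r$. This is equivalent to $p_1(E)=p_2(E)=0$.

**(b)** *Existence.* Apply Lemma 11 to the following bundles.

* For $r\ge2$ with $r\ne3,7$, take $n=r$ and $\xi=T\mathbb S^r$.
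* For $r=3$, take $n=5$ and the bundle clutched by the nonzero element of $\pi_4SO(3)$. It is stably trivial because $\pi_4(SO)=0$.
* For $r=7$, take $n=9$ and a nonzero element of the kernel of $\pi_8SO(7)=(\mathbb Z/2)^2\to\pi_8(SO)=\mathbb Z/2$.

This covers all the stated pairs $(d,r)$.

*Nonexistence.* Let $E$ be stably split. The case $r=1$ is trivial. If $r>d$, then $\mu_r\le d<r$, so Lemma 9 gives a split $F$ of rank $r$ with the same $w_1,w_2$ as $E$. Then $[E]=[F]$ by Lemma 10, and $E\cong F$ by (T1).

It remains to treat $r\in\{3,7\}$ and $d\in\{r,r+1\}$. Tensoring with $\det E$ preserves both splitness and stable splitness, so we may assume $w_1(E)=0$.

Write $w_2(E)=\sum_{i\le l}x_iy_i$ with independent $x_1,y_1,\dots,x_l,y_l$. The bundle
$$\bigoplus_{i\le l}(L_{x_i}\oplus L_{y_i}\oplus L_{x_i+y_i})$$
has total Stiefel–Whitney class $\prod_i(1+x_iy_i)$. By Lemma 10 it is stably equivalent to $E$. Hence $w_{2l}(E)=\prod_ix_iy_i\ne0$, which forces $2l\le r$. Since $r$ is odd, $2l<r$. Lemmas 9 and 10 now give a split $F$ of rank $r$ with $[F]=[E]$.

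By (T1), $E\cong F$ over $X^{r-1}$. Since $\pi_{r-1}SO(r)=0$, this extends to an isomorphism $\theta$ over $X^r$. This finishes the case $d=r$.

If $d=r+1$, the obstruction to extending $\theta$ over the single top cell is an element $o\in\pi_rSO(r)$. Up to sign, its stabilization is the difference class of $(E,F,\theta)$ in
$$KO(\mathbb T^{r+1},X^r)=\widetilde{KO}(\mathbb S^{r+1}).$$
This group injects into $KO(\mathbb T^{r+1})$ by (6), and the difference class maps to $[E]-[F]=0$. So $o$ is stably zero, and $o=0$ by (T4). Thus $E\cong F$.

**(c)** Oriented plane bundles are classified by the Euler class. So an orientable $E$ with zero Euler class is trivial. One with nonzero Euler class is not split, by Section 5.1.

Now let $w=w_1(E)\ne0$. The fibre of $BO(2)\to BO(1)$ is $K(\mathbb Z,2)$, so homotopy classes of lifts of $w$ are parametrized by $H^2(\mathbb T^d;\mathbb Z_w)$. By (7), there are at most $2^{d-1}$ isomorphism classes of plane bundles with this $w_1$. The split bundles $L_b\oplus L_{b+w}$ have $w_2=wb$, which takes $2^{d-1}$ distinct values. They therefore exhaust the isomorphism classes.

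**(d)** Necessity was noted in Section 5.1. Conversely, if $p_1(E)=0$, then $E$ is stably split by (a). By (b) and (c), only the case $r=d=4$ remains. It suffices to find a line subbundle of $E$, since its complement is stably split of rank three, hence split by (b).

If $E$ is orientable, its Euler class is the only obstruction to a nowhere vanishing section, and it is zero by hypothesis.

Suppose $w=w_1(E)\ne0$. Then $\dim V/\mathbb F_2w=3$, so Lemmas 9 and 10 give a split $F$ of rank four with $[F]=[E]$. Let $L$ be one of its line summands. Then
$$w_1(E\otimes L)=w,\qquad w_4(E\otimes L)=w_4(F\otimes L)=0.$$
The only obstruction to a nowhere vanishing section of $E\otimes L$ lies in $H^4(\mathbb T^4;\mathbb Z_w)=\mathbb Z/2$, and it reduces mod 2 to $w_4$ [MS, §12]. Reduction mod 2 is onto in the top degree, so here it is bijective. The obstruction therefore vanishes, and $L$ embeds in $E$. ∎

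### 5.4 Proof of Theorem 3

**(a)** If $E$ is not split, it is orientable with nonzero Euler class, by Theorem 2(c). Restriction to $X^2$ is injective on $H^1(\,\cdot\,;\mathbb F_2)$ and on $H^2(\,\cdot\,;\mathbb Z)$. So a model isomorphic to $E$ over $X^2$ would be orientable with nonzero Euler class, which is impossible. Hence $m(E)=2$.

**(b)** By Lemma 10 and (T1), bundles of rank $r\ge3$ over $X^2$ are classified by $w_1$ and $w_2$. By Lemma 9, $E$ agrees with a model over $X^2$ exactly when $\mu_r(w_1,w_2)<r$. Such an isomorphism extends over $X^3$, because $\pi_2SO(r)=0$.

**(c)** If $E$ agrees with a model over $X^j$, then $\kappa_S(E)=0$ for $4\le|S|\le j$, by (6) and Lemma 10.

Conversely, suppose these components vanish. By Lemma 9 there is a split $F$ of rank $r$ with the same $w_1,w_2$ as $E$. By (6) and Lemma 10, $[E]=[F]$ in $KO(X^j)$. So $E\cong F$ over $X^j$, by (T1).

**(d)** Parts (a) and (b) exclude $m=3$. For $2\le n\le d$ with $n\ne3,7$, apply Lemma 11 to $T\mathbb S^n$. For $n=7$, apply it to the bundle clutched by a nonzero element of $\pi_6SO(3)$, which is stably trivial because $\pi_6(SO)=0$.

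**(e)** By Theorem 1, the implication holds for $E$ exactly when $m(E)\in\{2,\infty\}$. This is always so if $r\le2$ or $d\le3$, by (a) and (d).

For $d\ge4$ and $r\ge3$, take a rank $r$ bundle over $\mathbb S^4$ with $p_1\ne0$, which exists by (T2) and (T4). Its pullback by $q_{\{1,2,3,4\}}$ is trivial over $X^3$ and has $p_1\neq0$ over $X^4$. So it has $m=4$. ∎
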